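# A short proof of symmetry for partially hinged composite plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berchio and Falocchi proved that the first eigenfunction of an optimal partially hinged composite plate is either symmetric about the midline or strictly larger on one half of the plate. Their proof rests on a long analysis of the Fourier coefficients of the Green function. We give a short, self-contained proof of a stronger statement: the eigenfunction is always symmetric, and it increases strictly towards the midline. The key fact is that the Green function is a positive mixture of one-dimensional heat kernels. This also gives the positivity of the Green function and the Hopf lemma, for every Poisson ratio in $(-1,1)$.

## 1. Introduction

Let $I=(-\ell,\ell)$, $\Omega=(0,\pi)\times I$ and $-1<\sigma<1$. On
$$V=\{u\in H^2(\Omega): u=0\text{ on }\{0,\pi\}\times I\}$$
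consider the form
$$a(u,\varphi)=\int_\Omega \big[u_{xx}\varphi_{xx}+u_{yy}\varphi_{yy}+\sigma(u_{xx}\varphi_{yy}+u_{yy}\varphi_{xx})+2(1-\sigma)u_{xy}\varphi_{xy}\big].$$
We have $a(u,u)\ge(1-|\sigma|)\|D^2u\|_2^2$, and $V$ contains no nonzero affine function, so $a$ is coercive. For $f\in L^2(\Omega)$, let $u=\mathcal Gf\in V$ solve $a(u,\varphi)=\int f\varphi$ for all $\varphi\in V$. This is the weak form of $\Delta^2u=f$ with
$$u=u_{xx}=0\quad(x=0,\pi),\qquad u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0\quad(y=\pm\ell).$$
The Green function $G(x,y,\xi,\eta)$ is the integral kernel of $\mathcal G$.

Fix $0<\alpha<1<\beta$ and put
$$P=\Big\{p\in L^\infty(\Omega):\alpha\le p\le\beta,\ \int_\Omega p=|\Omega|\Big\},\qquad \lambda_1(p)=\min_{u\in V\setminus\{0\}}\frac{a(u,u)}{\int pu^2}.$$
A pair $(p,u)$ is *optimal* if $p$ minimizes $\lambda_1$ over $P$ and $u$ is an eigenfunction for $\lambda_1(p)$.

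### Known results

The following results are known for $0\le\sigma<1$. We use the numbering of the arXiv versions.

- Berchio, Falocchi, Ferrero and Ganguly [3] proved that there is an optimal pair whose density takes only the values $\alpha$ and $\beta$.
- Berchio and Falocchi [1] computed the expansion $G=\frac1{2\pi}\sum_m m^{-3}\phi_m(y,\eta)\sin mx\sin m\xi$. They proved $0<\phi_{m+1}<\phi_m$ by a long computation, and deduced $G>0$ by estimating the series on a sequence of rectangles. They conjectured that $G>0$ also for $-1<\sigma<0$ [1, Remark 2.3].
- In [2, Theorem 2.2] they found the sign of $G_x$ at $x=0,\pi/2,\pi$, which yields a Hopf lemma. Their main symmetry result is the following.

**Theorem** (Berchio–Falocchi [2, Theorem 2.7]). *If $(p,u)$ is optimal and $u>0$, then one of the following holds:*

- *(i) $u(x,y)>u(\pi-x,y)$ on $(0,\pi/2)\times\bar I$;*
- *(ii) $u(x,y)<u(\pi-x,y)$ on $(0,\pi/2)\times\bar I$;*
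- *(iii) $u(x,y)=u(\pi-x,y)$ on $\bar\Omega$.*

To our knowledge, theirs is the only earlier proof. It uses the monotonicity of the $\phi_m$, a repetition of the positivity proof of [1] for the even modes, the structure of optimal densities, and several polarization lemmas. On numerical evidence, it is conjectured in [2, Section 3.2] that some optimal pair satisfies (iii) and is strictly monotone in $x$ on each half of the plate. That conjecture also has a part about monotonicity in $y$.

### What is new

**Theorem 1.** *Let $-1<\sigma<1$ and let $(p,u)$ be any optimal pair. After replacing $u$ by $-u$ if necessary, $u>0$ on $(0,\pi)\times\bar I$ and*
$$u(x,y)=u(\pi-x,y)\ \text{ on }\bar\Omega,\qquad u_x>0\ \text{ on }[0,\pi/2)\times\bar I .$$
*Moreover, $p(x,y)=p(\pi-x,y)$ almost everywhere.*

Thus (iii) always holds. This contains the theorem of Berchio and Falocchi and proves the part of their conjecture that concerns $x$. We make no claim about monotonicity in $y$.

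Theorem 1 comes from a representation of $G$ by the Dirichlet heat kernel of $(0,\pi)$,
$$h_t(x,\xi)=\frac2\pi\sum_{m\ge1}e^{-m^2t}\sin mx\,\sin m\xi .$$

**Theorem 2.** *Let $-1<\sigma<1$. Then $G$ and $G_x$ are continuous on $\bar\Omega\times\bar\Omega$. For all $y,\eta\in\bar I$ there is a nonzero positive measure $\mu_{y,\eta}$ on $(0,\infty)$ such that, for all $x,\xi\in[0,\pi]$,*
$$G(x,y,\xi,\eta)=\int_0^\infty h_t(x,\xi)\,d\mu_{y,\eta}(t),\qquad G_x(x,y,\xi,\eta)=\int_0^\infty \partial_xh_t(x,\xi)\,d\mu_{y,\eta}(t).$$

Sign properties of $G$ therefore follow from the maximum principle for the heat equation on an interval. In Corollary 4 we recover in a few lines the positivity theorem of [1] and Theorem 2.2 of [2], and we settle the conjecture of [1] on negative $\sigma$.

The simplification comes from splitting the two free-edge conditions into one Dirichlet and one Neumann condition. This writes each Fourier coefficient of $G$ as a sum of positive terms, so no cancellation has to be estimated. The inequality $\phi_{m+1}<\phi_m$ is never needed.

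The use of polarization in a dual variational problem is taken from Berchio, Gazzola and Weth [4] and from [2]; see also Colasuonno and Vecchi [5]. Passing from Laplace transforms to mixtures of heat kernels is the classical idea of subordination.

### Tools

We use no result of [1]–[5]. Besides basic Sobolev space theory, we need two textbook facts.

**(B) Bernstein's theorem** [7, Chapter 1]. A smooth function $g$ on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^ng^{(n)}\ge0$ for all $n\ge 0$. This holds if and only if $g(s)=\int_{[0,\infty)}e^{-st}d\mu(t)$ for a positive measure $\mu$. The class is closed under sums, products and finite pointwise limits. It contains the nonnegative constants and the functions $s^{-1/2}$, $e^{-d\sqrt s}$ and $(1+ds)^{-1}$ for $d\ge0$.

**(MP) The strong maximum principle and Hopf's lemma** [6, Chapter 3]. Let $z\ge0$ be a smooth solution of $z_t=z_{xx}$ for $t>0$, $0\le x\le c$. At any time when $z(t,\cdot)\not\equiv0$, it is positive on $(0,c)$. Its inward derivative at that time is positive at any endpoint where it vanishes. In particular,
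$$h_t(x,\xi)>0,\qquad \partial_xh_t(0,\xi)>0>\partial_xh_t(\pi,\xi)\qquad(t>0,\ 0<x,\xi<\pi).\tag{1}$$

## 2. The transverse problem

Let $m>0$ be real, and write
$$s=m^2,\qquad \kappa=1-\sigma\in(0,2),\qquad L=s-\frac{d^2}{dy^2}.$$
Separation of variables will lead to the problem
$$L^2U=f\ \text{ in }I,\qquad U''=\sigma sU\ \text{ and }\ U'''=(2-\sigma)sU'\ \text{ at }\pm\ell.\tag{2}$$
We identify a kernel on $\bar I\times\bar I$ with its integral operator, so products of kernels denote compositions.

**Lemma 3.** *For each $s>0$ there is a continuous kernel $g_s>0$ such that every solution $U\in H^4(I)$ of (2) equals $g_sf$. For $m\ge1$ it satisfies $g_s\le C(\sigma,\ell)\,m^{-3}$. For all $y,\eta\in\bar I$, the function $s\mapsto g_s(y,\eta)$ is CM.*

*Proof.* **Step 1: splitting the boundary conditions.** The Neumann and Dirichlet Green functions of $L$ on $I$ are $M+K$ and $M-K$, where
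$$M(y,\eta)=\frac{\cosh m(2\ell-|y-\eta|)}{2m\sinh 2m\ell},\qquad K(y,\eta)=\frac{\cosh m(y+\eta)}{2m\sinh 2m\ell}.$$
Put $v=LU$. The boundary conditions in (2) say exactly that
$$v-\kappa sU=0,\qquad (v+\kappa sU)'=0\qquad\text{at }\pm\ell .$$
Since $L(v\pm\kappa sU)=f\pm\kappa sv$, we get $v\pm\kappa sU=(M\pm K)(f\pm\kappa sv)$. Adding and subtracting these two equations gives
$$v=Mf+\kappa sKv,\qquad U=\frac1{\kappa s}Kf+Mv.\tag{3}$$

**Step 2: solving (3).** Define
$$(J\psi)(y)=\psi(-y),\qquad \tau=\frac{2m\ell}{\sinh2m\ell}\in(0,1),\qquad Q=\frac\kappa4(1+\tau J).$$
The identity
$$\int_I\cosh m(y+r)\,\cosh m(r+\eta)\,dr=\frac{\sinh 2m\ell}{2m}\cosh m(y+\eta)+\ell\cosh m(y-\eta)$$
says that $\kappa sK^2=QK$. Applying $K$ to the first equation of (3) therefore gives $Kv=KMf+QKv$. On $C(\bar I)$ we have $\|Q\|\le\kappa/2<1$, so $Kv=\sum_{n\ge0}Q^nKMf$. Substituting in (3), we find $U=g_sf$ with
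$$\boxed{\,g_s=\frac1{\kappa s}K+M^2+\kappa\sum_{n\ge0}(mM)\,Q^nK\,(mM).\,}\tag{4}$$

The kernels $K$ and $M$ are symmetric and satisfy $0<K,M\le A:=\coth(2m\ell)/(2m)$. Also $\int_IM(y,\eta)\,d\eta\le1/s$, because $(M+K)1=1/s$. Hence the $n$th kernel in the sum is at most $(\kappa/2)^nA/s$. The series converges uniformly, and
$$0<g_s\le\frac{\coth 2m\ell}{2m^3}\Big(\frac1\kappa+1+\frac{\kappa}{1-\kappa/2}\Big).$$

**Step 3: every factor in (4) is CM.** Call a family of continuous kernels CM if it is CM in $s$ at each point $(y,\eta)$. A composition of CM kernels is CM, being a limit of Riemann sums of products.

For $|b|\le2\ell$, the geometric series and Euler's product for $\sinh$ give
$$\frac{\cosh mb}{\sinh 2m\ell}=\sum_{j\ge0}\sum_{\pm}e^{-((4j+2)\ell\pm b)\sqrt s},\qquad \tau=\prod_{j\ge1}\Big(1+\frac{4\ell^2s}{\pi^2j^2}\Big)^{-1}.$$
Both functions are CM by (B). So $mM$ and $mK$ are CM kernels. Since $1/m=s^{-1/2}$ is CM, so are $M$, $K$ and $K/s$. Since $\tau$ is CM, $Q$ maps CM kernels to CM kernels. Every term of (4) is therefore CM, and so is the sum. ∎

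## 3. The Green function

*Proof of Theorem 2.* Let $f\in L^2(\Omega)$ and $u=\mathcal Gf$. For an integer $m\ge1$ put $s=m^2$ and
$$U(y)=\int_0^\pi u\sin mx\,dx\in H^2(I),\qquad f_m(y)=\int_0^\pi f\sin mx\,dx .$$
Since $u$ vanishes at $x=0,\pi$, integration by parts gives
$$\int_0^\pi u_{xx}\sin mx\,dx=-sU,\qquad \int_0^\pi u_{xy}\cos mx\,dx=mU'.$$
Testing the equation with $\psi(y)\sin mx$, where $\psi\in H^2(I)$, we obtain
$$\int_I \big[U''\psi''-\sigma s(U\psi''+U''\psi)+2(1-\sigma)sU'\psi'+s^2U\psi\big]=\int_If_m\psi .$$
Compactly supported $\psi$ show that $U\in H^4(I)$ and $L^2U=f_m$. For general $\psi$, what remains is
$$\Big[(U''-\sigma sU)\psi'-(U'''-(2-\sigma)sU')\psi\Big]_{-\ell}^{\ell}=0 .$$
So $U$ solves (2) with datum $f_m$, and $U=g_{m^2}f_m$. Comparing sine coefficients, we see that $\mathcal G$ has the kernel
$$G(x,y,\xi,\eta)=\frac2\pi\sum_{m\ge1}g_{m^2}(y,\eta)\sin mx\,\sin m\xi .\tag{5}$$
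Since $g_{m^2}\le Cm^{-3}$, this series and its termwise $x$-derivative converge uniformly. Thus $G$ and $G_x$ are continuous.

By Lemma 3 and (B), $g_s(y,\eta)=\int e^{-st}d\mu_{y,\eta}(t)$ for a positive measure $\mu_{y,\eta}$. This measure is nonzero because $g_s>0$. It has no atom at $0$ because $g_s\to0$ as $s\to\infty$. Insert this formula in (5) and in its $x$-derivative. Sum and integral may be interchanged, because
$$\sum_{m\ge1} m\int e^{-m^2t}\,d\mu_{y,\eta}(t)=\sum_{m\ge1} m\,g_{m^2}(y,\eta)<\infty .\tag{6}$$
This gives both representations. ∎

**Corollary 4.** *Let $-1<\sigma<1$, $y,\eta\in\bar I$ and $0<x,\xi<\pi$. Then*
$$G(x,y,\xi,\eta)>0,\qquad G_x(0,y,\xi,\eta)>0>G_x(\pi,y,\xi,\eta),$$
*and $G_x(\frac\pi2,y,\xi,\eta)$ has the sign of $\xi-\frac\pi2$. Consequently, if $f\in L^2(\Omega)$ is nonnegative and nonzero, then $u=\mathcal Gf$ is positive on $(0,\pi)\times\bar I$, and $u_x(0,y)>0>u_x(\pi,y)$ for $y\in\bar I$.*

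*Proof.* The displayed inequalities follow from (1) and Theorem 2. Next,
$$\partial_xh_t(\tfrac\pi2,\xi)=\frac4\pi\sum_{k\ge1}(-1)^kk\,e^{-4k^2t}\sin2k\xi .$$
For $0<\xi<\pi/2$ this equals $2\,\partial_xh_{4t}(\pi,2\xi)$, which is negative by (1). It is also odd under $\xi\mapsto\pi-\xi$. Integrating against $\mu_{y,\eta}$ gives the sign at the midline. The last assertion follows by integrating $G$ and $G_x$ against $f$. ∎

## 4. Symmetry

For $0<c<\pi/2$ put $\Sigma_c=(0,c)\times I$. For $X=(x,y)$ write $X^c=(2c-x,y)$.

**Lemma 5.** *Let $F\in L^2(\Omega)$ be positive a.e., with $F(X)\le F(X^c)$ for a.e. $X\in\Sigma_c$. Then $W=\mathcal GF$ satisfies*
$$W(X)<W(X^c)\ \text{ for }X\in\Sigma_c,\qquad W_x(c,y)>0\ \text{ for }y\in\bar I .$$

*Proof.* For a.e. $\eta$, the slice $F(\cdot,\eta)$ lies in $L^2(0,\pi)$ and satisfies both hypotheses a.e. For such $\eta$ put
$$\theta^\eta(t,x)=\int_0^\pi h_t(x,\xi)F(\xi,\eta)\,d\xi,\qquad z(t,x)=\theta^\eta(t,2c-x)-\theta^\eta(t,x)\quad(0\le x\le c).$$
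The function $z$ is a smooth solution of the heat equation for $t>0$. Its boundary values are $z(t,0)=\theta^\eta(t,2c)>0$ and $z(t,c)=0$. As $t\to0$ it converges in $L^2(0,c)$ to a nonnegative function. Hence $\int_0^c(z^-)^2dx$ is nonincreasing in $t$ and tends to $0$ as $t\to0$, so $z\ge0$.

By (MP), $z>0$ for $0<x<c$ and $z_x(t,c)<0$. That is, for all $t>0$,
$$\theta^\eta(t,x)<\theta^\eta(t,2c-x)\quad(0<x<c),\qquad \theta^\eta_x(t,c)>0 .$$
By Theorem 2 and Fubini's theorem, which applies by (6),
$$W(x,y)=\int_I\int_0^\infty\theta^\eta(t,x)\,d\mu_{y,\eta}(t)\,d\eta,$$
and the same formula holds for $W_x$ with $\theta_x^\eta$ in place of $\theta^\eta$. The measures $\mu_{y,\eta}$ are positive and nonzero, so both strict inequalities pass to $W$. ∎

*Proof of Theorem 1.* Let $\lambda=\lambda_1(p)=\min_P\lambda_1$ and $f=pu$, so that $u=\lambda\mathcal Gf$. Write $E(F)=\int_\Omega F\,\mathcal GF$.

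**Step 1: the dual inequality.** Let $q\in P$, $F\in L^2(\Omega)$ and $W=\mathcal GF$. Then $\lambda\int qW^2\le a(W,W)=E(F)$. By the Cauchy–Schwarz inequality, $E(F)^2\le\int qW^2\cdot\int F^2/q$. Therefore
$$E(F)\le\frac1\lambda\int_\Omega\frac{F^2}{q}.\tag{7}$$
Equality holds for $(F,q)=(f,p)$, since both sides then equal $\lambda^{-1}\int pu^2$.

In particular, $4\int f^+\mathcal Gf^-=E(|f|)-E(f)\le0$. Since $G>0$, one of $f^\pm$ vanishes, and we may assume $f\ge0$. Corollary 4 now gives $u>0$ on $(0,\pi)\times\bar I$ and $u_x(0,\cdot)>0$ on $\bar I$. Hence $f>0$ a.e.

**Step 2: swapping towards the midline.** Fix $0<c<\pi/2$ and let
$$B=\{X\in\Sigma_c:f(X)>f(X^c)\}.$$
Let $T:\Omega\to\Omega$ exchange $X$ and $X^c$ for each $X\in B$, and fix all other points. Put $\tilde f=f\circ T$. Since $T$ preserves measure, $p\circ T\in P$, and (7) gives
$$E(\tilde f)\le\frac1\lambda\int_\Omega\frac{(f\circ T)^2}{p\circ T}=\frac1\lambda\int_\Omega\frac{f^2}{p}=E(f).$$

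For $X\in\Sigma_c$, the values $\tilde f(X)$ and $\tilde f(X^c)$ are respectively the smaller and the larger of $f(X)$ and $f(X^c)$. So $f(X)\le\tilde f(X^c)$ and $\tilde f(X)\le f(X^c)$. Thus $f+\tilde f$ satisfies the hypotheses of Lemma 5. With $W=\mathcal G(f+\tilde f)$, the self-adjointness of $\mathcal G$ gives
$$0\ge E(\tilde f)-E(f)=\int_\Omega(\tilde f-f)\,W=\int_B\big(f(X)-f(X^c)\big)\big(W(X^c)-W(X)\big)\,dX .$$
The last integrand is strictly positive on $B$. Hence $|B|=0$.

**Step 3: conclusion.** By Step 2, $f$ itself satisfies the hypotheses of Lemma 5 for every $c\in(0,\pi/2)$. Since $u=\lambda\mathcal Gf$, we obtain
$$u_x(c,\cdot)>0\ \text{ on }\bar I,\qquad u(x,y)<u(2c-x,y)\ \text{ on }\Sigma_c .$$
The first inequality is the asserted monotonicity. Letting $c\to\pi/2$ in the second gives $u(x,y)\le u(\pi-x,y)$ for $x\le\pi/2$.

The reflection $x\mapsto\pi-x$ preserves $V$, $a$ and $P$. So the reflected pair $(\bar p,\bar u)$ is also optimal, which gives the opposite inequality. Hence $u=\bar u$.

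Finally, $\lambda\int pu\varphi=a(u,\varphi)=\lambda\int\bar pu\varphi$ for all $\varphi\in V$. Since $u>0$, it follows that $p=\bar p$ a.e. ∎

**Remark.** Theorem 1 also locates the two materials. The density $p$ maximizes $\int qu^2$ over $q\in P$, because $\lambda\int qu^2\le a(u,u)=\lambda\int pu^2$. The level sets of $u$ are null, by strict monotonicity. So, almost everywhere, $p=\beta$ on a superlevel set of $u$ and $p=\alpha$ on its complement. The heavy material therefore occupies a centred region of the form $\{|x-\pi/2|<r(y)\}$.
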